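\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\N{\mathcal{N}}

\title{Counting subgraphs of $F$-free graphs, one twin at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For graphs $H$ and $F$, let $\ex(n,H,F)$ be the largest number of copies of $H$ that an $F$-free graph of order $n$ can have. Gerbner and Palmer [{\it European J. Combin.} {\bf 82} (2019)] proved that $\ex(n,H,F)\le \ex(n,H,K_k)+o(n^{|H|})$ whenever $\chi(F)=k$. We give a half-page proof that quotes no other result. It duplicates the vertices of $K_k$ one at a time, and needs neither regularity nor an extremal theorem for blow-ups. We also shorten their proofs of the asymptotics for paths and cycles in $K_{2,t}$-free graphs and of the classification of the graphs $F$ with $\ex(n,C_k,F)=O(n)$. The classification needs a correction for $k=5$, which we supply.
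\end{abstract}

\noindent
{\bf Keywords:} generalized Tur\'an numbers, Erd\H os-Stone-Simonovits theorem

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C38

\section{Introduction}

A graph is \emph{$F$-free} when none of its subgraphs is isomorphic to $F$. Write $|G|$ for the order of a graph $G$ and $\N(H,G)$ for the number of copies of $H$ in $G$. The \emph{generalized Tur\'an number} is
\[
\ex(n,H,F)=\max\{\N(H,G): |G|=n \text{ and $G$ is $F$-free}\},
\]
where $F$ is always assumed to have an edge. Taking $H=K_2$ gives the usual Tur\'an number. The survey \cite{survey} describes the area.

Zykov \cite{zykov} found $\ex(n,K_t,K_k)$ exactly. Alon and Shikhelman \cite{AS} showed that replacing $K_k$ by any other $k$-chromatic graph changes the answer by $o(n^t)$, which for $t=2$ is the Erd\H os-Stone-Simonovits theorem. Gerbner and Palmer extended the upper bound from $K_t$ to every graph $H$.

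\begin{theorem}[Gerbner, Palmer, \cite{GP}]\label{main}
For all graphs $H$ and $F$ with $\chi(F)=k$,
\[
\ex(n,H,F)\le \ex(n,H,K_k)+o(n^{|H|}).
\]
\end{theorem}

Their proof uses the regularity lemma and an embedding lemma. The theorem also follows from the removal lemma of Erd\H os, Frankl and R\"odl \cite{EFR}, which then carries the difficulty. The simplest earlier proof we know is due to Halfpap and Palmer \cite{HP}. They prove a supersaturation theorem to obtain $\Omega(n^k)$ copies of $K_k$, and then quote a result of \cite{AS} to obtain a blow-up of $K_k$. That last step is a form of the theorem of Erd\H os \cite{Er} on complete partite hypergraphs.

Our main purpose is to remove this step. We duplicate a single vertex of the forbidden graph and then sample again. For one duplication, Erd\H os's theorem is replaced by a triviality: two copies of $F$ that differ only in the image of $v$ form a copy of $F$ with $v$ duplicated. The sampling is the classical averaging of Katona, Nemetz and Simonovits \cite{KNS} and Erd\H os and Simonovits \cite{ES}, also used in \cite{HP}. Blowing up one vertex by pigeonhole is a familiar device too (see, e.g., \cite[Theorem 2.1]{CS}). Our point is that iterating its weakest case is enough. We have not found this argument written down, though for $H=K_2$ it may be folklore.

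Section~\ref{general} contains the whole proof of Theorem~\ref{main}. The remaining sections treat the other two theorems of \cite{GP} and are independent of it. In Section~\ref{specific} we streamline the count of paths and cycles in $K_{2,t}$-free graphs. In Section~\ref{linear} we give a new proof of the criterion for $\ex(n,C_k,F)$ to be linear, and correct it for $k=5$.

\section{The general bound on $\ex(n,H,F)$}\label{general}

Fix $H$. An \emph{embedding} is an injective map that sends edges to edges. For a graph $G$ of order $n\ge |H|$, let
\[
\rho(G)=\frac{\N(H,G)}{\N(H,K_n)}\qquad\text{and}\qquad \rho_n(F)=\frac{\ex(n,H,F)}{\N(H,K_n)}.
\]
Thus $\rho(G)$ is the probability that a uniformly random injection $V(H)\to V(G)$ is an embedding. A \emph{twin} of a vertex $v$ is a new vertex with the same neighbors as $v$.

\begin{lemma}\label{twin}
Let $F$ have $f$ vertices, and let $F'$ arise from $F$ by adding a twin of a vertex $v$. If $n\ge m\ge\max\{|H|,f\}$, then
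\[
\rho_n(F')\le \rho_m(F)+\frac{m^f}{n-f+1}.
\]
\end{lemma}

\begin{proof}
Let $G$ be an $F'$-free graph of order $n$. An embedding of $F-v$ in $G$ extends to $F$ in at most one way, because two possible images of $v$ would give a copy of $F'$. So $F$ has at most $n(n-1)\cdots(n-f+2)$ embeddings in $G$.

Let $X$ be a uniformly random set of $m$ vertices of $G$. The image of a given embedding of $F$ lies in $X$ with probability at most $m^f/\big(n(n-1)\cdots(n-f+1)\big)$. Hence $G[X]$ contains $F$ with probability at most $m^f/(n-f+1)$. If it does not, then $\rho(G[X])\le\rho_m(F)$, and in any case $\rho(G[X])\le 1$. Since a random injection into $X$ is a uniformly random injection into $V(G)$,
\[
\rho(G)=\mathbb{E}\,\rho(G[X])\le \rho_m(F)+\frac{m^f}{n-f+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Letting first $n$ and then $m$ tend to infinity in Lemma~\ref{twin} gives
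\[
\limsup_{n\to\infty}\rho_n(F')\le\liminf_{n\to\infty}\rho_n(F).
\]
Starting from $K_k$ and adding twins one at a time, we reach the complete $k$-partite graph $F^*$ with classes of size $|F|$, which contains $F$. Applying the inequality at each step, we get
\[
\limsup_{n\to\infty}\rho_n(F)\le\limsup_{n\to\infty}\rho_n(F^*)\le\liminf_{n\to\infty}\rho_n(K_k).
\]
Thus $\rho_n(F)\le\rho_n(K_k)+o(1)$. Now multiply by $\N(H,K_n)\le n^{|H|}$.
\end{proof}

\section{Paths and cycles when $K_{2,t}$ is forbidden}\label{specific}

Let $P_k$ be the path with $k$ vertices. The case $t=2$ of the following formula for cycles was found independently by Gishboliner and Shapira \cite{GS}.

\begin{theorem}[Gerbner, Palmer, \cite{GP}]\label{k2t}
Fix $t\ge2$ and put $D=\sqrt{(t-1)n}$. Then
\[
\ex(n,P_k,K_{2,t})=\left(\tfrac12+o(1)\right)nD^{k-1}\quad(k\ge2),\qquad
\ex(n,C_k,K_{2,t})=\left(\tfrac1{2k}+o(1)\right)D^{k}\quad(k\ge5).
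\]
\end{theorem}

The underlying ideas are those of \cite{GP}, but one recursion replaces the four cases of the upper bound. As in \cite{GP}, we use a construction of F\"uredi \cite{Fu}: for each prime power $q\equiv1\pmod{t-1}$ there is a $K_{2,t}$-free graph of order $(q^2-1)/(t-1)$ whose degrees are all $q-1$ or $q$. We need no other property of this graph.

\begin{proof}
In a $K_{2,t}$-free graph $G$ of order $n$, let $p_k$ and $c_k$ count the sequences $v_1,\dots,v_k$ of distinct vertices that form a path and a cycle, respectively. So $p_k=2\N(P_k,G)$ for $k\ge2$, and $c_k=2k\N(C_k,G)$. Two vertices have at most $t-1$ common neighbors. Choosing $v_{k+2}$ before $v_{k+1}$ for paths, and $v_k$ last for cycles, gives
\[
p_{k+2}\le D^2p_k\qquad\text{and}\qquad c_k\le(t-1)p_{k-1}.
\]
We have $p_1=n$. By Cauchy-Schwarz, $p_2^2/n\le p_3+p_2\le nD^2+p_2$, so $p_2\le n(D+1)$. Both upper bounds follow.

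For the lower bounds let $G$ be F\"uredi's graph. It suffices to treat these orders $n$, as the ratio of consecutive admissible $q$ tends to $1$ by the prime number theorem for arithmetic progressions. All degrees are $(1+o(1))D$, so $p_k=(1+o(1))nD^{k-1}$, which settles paths. In particular $p_3=(1+o(1))(t-1)n^2$. Hence all but $o(n^2)$ pairs of vertices have exactly $t-1$ common neighbors. Call these pairs \emph{full}.

Let $k\ge5$ and consider the $(1+o(1))nD^{k-2}$ paths $v_1\cdots v_{k-1}$. Only $O(D^{k-4})$ of them have two prescribed ends, so only $o(nD^{k-2})$ have ends that are not a full pair. Only $O(nD^{k-3})$ have a chord $v_iv_j$ with $j\ge i+2$, since then $v_j$ is a common neighbor of $v_i$ and $v_{j-1}$. Every other path is induced and has at least four vertices, so the $t-1$ common neighbors of its ends lie off the path. Therefore $c_k\ge(1+o(1))(t-1)nD^{k-2}=(1+o(1))D^k$.
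\end{proof}

For $t=3$, each full pair is a diagonal of a $C_4$. Combining this with the case $t=2$, $k=5$ of the theorem, we have
\begin{equation}\label{quadratic}
\ex(n,C_4,K_{2,3})=\Omega(n^2)\qquad\text{and}\qquad\ex(n,C_5,C_4)=\Omega(n^2).
\end{equation}

\section{When $\ex(n,C_k,F)$ is linear}\label{linear}

We keep the notation of \cite{GP}. Attaching $r$ pendant edges to one vertex of $C_k$ gives $C_k^{*r}$. For $k=4,5$, attaching $r$ pendant edges to each of two non-adjacent vertices gives $C_k^{**r}$. A \emph{banana} consists of $r\ge 2$ internally disjoint paths of equal length with the same two ends.

Cut $C_k$ into consecutive arcs of lengths $a,b,c,d$, where $a,c\ge2$ and $b,d\ge0$, and replace the first and third arcs by bananas with $r$ paths of lengths $a$ and $c$. The result is $R_k^r(a,b,c,d)$, and any such graph is an \emph{$R_k^r$-graph}. An \emph{$F_k^r$-graph} is a forest contained in all $R_k^r$-graphs.

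\begin{theorem}\label{linear-main}
Let $k\ge4$. Suppose that, for some $r$, one of the following holds:
\begin{enumerate}
\item $k\ge6$ and $F\subseteq C_k^{*r}$, or $k\le5$ and $F\subseteq C_k^{**r}$;
\item $F$ is an $F_k^r$-graph.
\end{enumerate}
Then $\ex(n,C_k,F)=O(n)$. For all remaining graphs $F$, $\ex(n,C_k,F)=\Omega(n^2)$.
\end{theorem}

In \cite{GP} the second alternative is listed only for $k\ge6$. It is redundant for $k=4$, but it is needed for $k=5$. Up to isomorphism the $R_5^r$-graphs are $R_5^r(2,0,3,0)$ and $R_5^r(2,0,2,1)$, and both contain $P_7$. So $\ex(n,C_5,P_7)=O(n)$. Yet $P_7\not\subseteq C_5^{**r}$, because a spanning path of $C_5$ has adjacent ends.

When $F$ is a tree, the theorem also follows from a general result of Letzter \cite{Le}, which we do not use. Besides \eqref{quadratic}, we need Menger's theorem and the sunflower lemma of Erd\H os and Rado \cite{ER}: among more than $m!(r-1)^m$ distinct $m$-sets there are $r$ whose pairwise intersections are all equal.

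Call a vertex \emph{high} if its degree is at least $3$. A \emph{caterpillar} is a path with extra leaves attached. The first lemma compares $F$ with a few $R_k^r$-graphs, as is done in \cite{GP}.

\begin{lemma}\label{shape}
Let $F$ be contained in all $R_k^r$-graphs. Assume that $F$ is $K_{2,3}$-free if $k=4$, and $C_4$-free if $k=5$. If $F$ has a cycle, then it satisfies the first alternative of Theorem~\ref{linear-main}. If $F$ is a forest, then each component either satisfies that alternative or is a caterpillar with at most one high vertex.
\end{lemma}

\begin{proof}
If $k=4$, then $F\subseteq K_{2,2r}$ and at most two vertices on the large side have degree $2$ in $F$. So $F\subseteq C_4^{**2r}$. Now let $k\ge5$. Then $F$ is $C_4$-free, as for $k\ge6$ the graph $R_k^r(3,0,k-3,0)$ is.

Embed $F$ in $R_k^r(2,0,2,k-4)$, whose bananas have ends $x,y$ and $y,z$. In each banana at most one inner vertex has degree $2$ in $F$. Hence $F$ lies in a $k$-cycle $Z$, passing through $x,u,y,w,z$ in this order, with pendant edges added at $x,y,z$. We may choose $u$ adjacent in $F$ to $x$ if any inner vertex of the first banana is, and likewise $w$ adjacent to $z$. The only possible cycle in $F$ is $Z$, and every tree in $F$ is a caterpillar.

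Since $F\subseteq R_k^r(2,0,k-2,0)$, a path joining two high vertices of $F$ has length $2$ or $k-2$. If $k\ge6$, then $R_k^r(3,0,k-3,0)$ forces this length to be $3$ or $k-3$ as well, which is impossible. So each component has at most one high vertex, and both assertions follow.

Let $k=5$. A path from $x$ to $z$ has length $1$ or $4$, so they are not high vertices of the same component. If $Z\subseteq F$, then one of them has no pendant edge, and $F\subseteq C_5^{**s}$ for some $s$. Finally, let a tree component $T$ have two high vertices, which by symmetry are $x$ and $y$. Suppose $T$ uses a pendant edge $zz'$. Then $zw\in T$ by the choice of $w$, so $zx\notin T$ as $z$ is not high, and $wy\in T$ by connectivity. Now $ywzz'$ is a path of length $3$ that starts at one high vertex and avoids the other. There is no such path in $R_5^r(2,0,3,0)$. Thus $T$ has no pendant edge at $z$, and $T\subseteq C_5^{**s}$ for some $s$.
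\end{proof}

The key step is to count only the cycles through one vertex, since these can be cut open into paths. Bananas are extracted from large families of paths in \cite{GP}, and random partitions are used similarly in \cite{Le}. The choice of the edge below is close in spirit to the Helly arguments of English and Spiro \cite{EnSp}.

\begin{lemma}\label{vertex}
There is a constant $K=K(k,r)$ such that, in any graph $G$ containing no $R_k^r$-graph, each vertex $v$ lies on at most $K e(G)$ copies of $C_k$.
\end{lemma}

\begin{proof}
Partition $V(G)\setminus\{v\}$ into classes $V_1,\dots,V_{k-1}$, and call a cycle $vv_1\cdots v_{k-1}v$ \emph{proper} if $v_j\in V_j$ for all $j$. A random partition shows that we can make at least a $k^{-k}$ fraction of the $k$-cycles through $v$ proper. For $w\in V_i$, let $\mathcal L(w)$ be the set of paths $vv_1\cdots v_i$, and $\mathcal R(w)$ the set of paths $v_i\cdots v_{k-1}v$, where $v_i=w$ and $v_j\in V_j$ for all $j$. Put $s=k!\,r^k$.

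If $|\mathcal L(w)|>s$, then the vertex sets of $r$ of these paths form a sunflower. In each class that they visit, these $r$ paths either coincide or are pairwise distinct. A maximal run of classes of the second kind gives a banana, so we obtain a $v$--$w$ path with one arc replaced by a banana. The same holds for $\mathcal R(w)$, and the two structures can meet only in $v$ and $w$. Together they would form an $R_k^r$-graph. Hence every $w$ has $|\mathcal L(w)|\le s$ or $|\mathcal R(w)|\le s$.

On a proper cycle $|\mathcal L(v_1)|=|\mathcal R(v_{k-1})|=1$. Take the largest $i\le k-2$ with $|\mathcal L(v_i)|\le s$. Then $|\mathcal R(v_{i+1})|\le s$. Assign the cycle to the edge $v_iv_{i+1}$. Each edge receives at most $s^2$ cycles, so $K=k^ks^2$ works.
\end{proof}

\begin{lemma}\label{blocks}
Fix a constant $K$ and a caterpillar $T$ with at most one high vertex. Let $G$ be a $T$-free graph of order $n$ such that, in every subgraph $G'$, each vertex lies on at most $K|G'|$ copies of $C_k$. Then $\N(C_k,G)=O(n)$.
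\end{lemma}

\begin{proof}
Every cycle lies in a block, and the blocks $B$ of a graph $G'$ satisfy $\sum(|B|-1)\le|G'|-1$. We first show, by induction on $\ell$, that a non-empty subgraph $G'$ with no cycle longer than $\ell$ has
\begin{equation}\label{circ}
\N(C_k,G')\le 2K\ell^2(|G'|-1).
\end{equation}
This is trivial for $\ell<k$. Otherwise we may assume that $G'$ is $2$-connected and has a cycle $Z$ of length $\ell$. No cycle of length $\ell$ is disjoint from $Z$: by Menger's theorem it would be joined to $Z$ by two disjoint paths, and these together with the longer arc of each cycle would form a longer cycle. So at most $2K(\ell-1)^2(|G'|-1)$ copies of $C_k$ avoid $Z$, while at most $\ell K|G'|\le2K\ell(|G'|-1)$ meet it. This gives \eqref{circ}.

It remains to show that $\N(C_k,B)=O(|B|)$ for each $2$-connected block $B$ of $G$. Put $m=|T|$. If all degrees in $B$ are below $3m$, then $\N(C_k,B)\le(3m)^{k-1}|B|$. Otherwise let $v$ have degree at least $3m$ in $B$. If $B$ has a cycle of length at least $4m$, then it has one of length at least $2m$ through $v$: if necessary, join $v$ to the cycle by two paths that share only $v$, and take the longer arc. Then $v$ is the middle of a path on $2m-1$ vertices and has more than $m$ neighbors off this path. This gives a copy of $T$, a contradiction. So \eqref{circ} applies to $B$ with $\ell=4m$.
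\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear-main}]
Suppose first that $\ex(n,C_k,F)$ is not $\Omega(n^2)$. The graph $R_k^m(a,b,c,d)$ has at most $km$ vertices and at least $m^2$ copies of $C_k$. So for $r$ large enough, $F$ lies in all $R_k^r$-graphs. If $F$ is a forest, the second alternative holds. If not, the first holds by \eqref{quadratic} and Lemma~\ref{shape}.

For the upper bounds, let $G$ be an $F$-free graph of order $n$.

{\bf Case 1}: $F$ satisfies the first alternative. Call a vertex of $G$ \emph{big} if its degree is at least $k+2r$. If $k\ge6$, no $k$-cycle has a big vertex. If $k\le5$, any two big vertices of a $k$-cycle are consecutive on it. Either way, each $k$-cycle has $k-2$ consecutive vertices that are not big. Starting from one of them, we can list the cycle so that each later vertex is a neighbor of an earlier one that is not big. Hence $\N(C_k,G)\le(k+2r)^{k-1}n$.

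{\bf Case 2}: $F$ is an $F_k^r$-graph. Then $G$ contains no $R_k^r$-graph. Every subgraph $G'$ has at most $|F||G'|$ edges, since otherwise it has a subgraph of minimum degree above $|F|$, in which the forest $F$ embeds greedily. By Lemma~\ref{vertex}, each vertex of $G'$ lies on $O(|G'|)$ copies of $C_k$ in $G'$.

Embed the components of $F$ disjointly in $G$, one after another, until some component $T$ cannot be placed. Let $S$ be the set of vertices used so far. As $|S|<|F|$, only $O(n)$ copies of $C_k$ meet $S$. The graph $G-S$ is $T$-free, and by Lemma~\ref{shape} either Case 1 or Lemma~\ref{blocks} applies to it. So it too has $O(n)$ copies of $C_k$.
\end{proof}

\end{document}
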